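\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\overline{C}}

\title[Uniform bounds for pointed maps]{Uniform bounds for pointed maps to moduli spaces of polarized varieties}
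\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the base of a smooth projective family of varieties with semi-ample canonical bundle and maximal variation. We bound the number of pointed maps from a curve to $U$, which is finite by a theorem of Javanpeykar--Lu--Sun--Zuo. For a general curve, of any genus and with any number of punctures, it is at most a constant $A$ depending only on $U$. It exceeds $A^\kappa$ only in codimension at least $\kappa$ in the moduli space of curves, which gives an exponential bound for all curves. If the logarithmic cotangent bundle of $U$ is big, for instance if the fibres are curves, we prove a bound which is subexponential in the number of punctures.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth complex curve of genus $g$ with $s$ punctures, and fix $\gamma\geq 2$. The non-isotrivial families of smooth projective curves of genus $\gamma$ over $C$ have been counted with increasing precision:
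\begin{enumerate}
\item their number is \emph{finite} \cite{Par,Ara};
\item it is \emph{uniformly bounded} in terms of $\gamma$, $g$ and $s$ \cite{Cap};
\item the bound can be made \emph{explicit} \cite{Hei}.
\end{enumerate}
Families of higher-dimensional varieties may deform, so that (1) fails. Javanpeykar, Lu, Sun and Zuo \cite{JLSZ} recovered it for pointed maps to the base of a family. In this paper we bound the number of these maps. For a general curve, our bound involves neither $g$ nor $s$.

\subsection{Moduli spaces of varieties with semi-ample canonical bundle}
We call a variety $U$ a \emph{base of maximal variation} if there is a smooth projective family $V\to U$ of varieties with semi-ample canonical bundle whose variation equals $\dim U$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem~A]{JLSZ}}]\label{thm:JLSZ}
A base of maximal variation $U$ has a proper closed subset $\Sigma$ such that $\Hom((Y,y),(U,u))$ is finite for all pointed varieties $(Y,y)$ and all $u\in U\setminus\Sigma$.
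\end{theorem}

The proof in \cite{JLSZ} gives no estimate. Our main result shows that the number of pointed maps from a curve is controlled by how special the curve is in the moduli space $M_{g,s}$.

\begin{alphtheorem}\label{thm:A}
Let $U$ be a base of maximal variation. There are a proper closed subset $\Sigma\subsetneq U$ and a constant $A$ with the following property. For all $g,s$ with $2g-2+s>0$ and every integer $\kappa\geq1$, there is a closed subset $Z_\kappa\subset M_{g,s}$ of codimension at least $\kappa$ such that
\[
\#\Hom((C,c),(U,u))\leq A^{\kappa}
\]
for every curve $C$ outside $Z_\kappa$, every $c\in C$ and every $u\in U\setminus\Sigma$.
\end{alphtheorem}

For $\kappa=1$ the bound is the constant $A$. Note that only $C$ is assumed to be general here; the points $c$ and $u$ may be chosen to depend on it. For $\kappa=3g-2+s$ the set $Z_\kappa$ is empty, so that
\begin{equation}\label{eq:exp}
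\#\Hom((C,c),(U,u))\leq A^{3g-2+s}
\end{equation}
for \emph{every} hyperbolic curve $C$. Slicing gives a bound for sources of any dimension (Corollary~\ref{cor:Y}). For effectively parametrized families of canonically polarized varieties one can take $\Sigma=\emptyset$ (Corollary~\ref{cor:eff}).

Neither the base point nor the locus $Z_\kappa$ can be dropped. To see this, let $U_0=\PP^1\setminus\{0,1,\infty\}$, the base of the Legendre family. Every curve of genus zero with $s$ punctures has at least $s(s-1)(s-2)$ non-constant maps to $U_0$. Next, let $u=(u_1,\dots,u_n)\in U_0^n$. The $m^n$ maps
\[
t\mapsto \Bigl(u_1+\frac1{t-j_1},\dots,u_n+\frac1{t-j_n}\Bigr),\qquad j_1,\dots,j_n\in\{1,\dots,m\},
\]
send $\infty$ to $u$, and they all map the complement of a set of at most $3nm$ points to $U_0^n$.

For canonically polarized fibres, the number of deformation types of families over $C$ was bounded in terms of $g$, $s$ and the Hilbert polynomial by Kov\'acs--Lieblich \cite{KL}, and explicitly by Heier--Takayama \cite{HT}. The explicit bounds of \cite{Hei,HT} grow faster than exponentially. Finiteness without an exceptional locus, when sufficiently many points of $C$ are marked, is proved in \cite{JSZ}.

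\subsection{Boundedness}
The Arakelov inequality bounds the degree of a map $C\to U$ linearly in $2g-2+s$; see \cite{VZ} and \cite{DLSZ}. The first step towards Theorem~\ref{thm:A} is to replace $2g-2+s$ by a codimension.

\begin{alphtheorem}\label{thm:B}
Let $U\subset\PP^N$ be a base of maximal variation. There are a proper closed subset $\Sigma\subsetneq U$ and a constant $a$ such that, for all $g,s$ with $2g-2+s>0$ and all $d\geq1$, the curves having a morphism of degree $d$ to $U$ which does not factor through $\Sigma$ lie in a closed subset of $M_{g,s}$ of codimension at least $d/a-1$.
\end{alphtheorem}

The proof combines the Higgs bundle of Viehweg--Zuo with a deformation argument of the kind used by Landesman--Litt \cite{LL} for local systems on very general curves.

\subsection{From hyperbolicity to uniform bounds}
A map of bounded degree sends boundedly many punctures to the boundary, but there are many ways to choose these punctures. The base point restricts the choice. Indeed, Kobayashi hyperbolicity prevents a single such puncture from approaching $c$. It follows that each of them is algebraic over the others and the base points (Lemma~\ref{lem:cyclic}). A general curve has few sets of punctures with this property (Lemma~\ref{lem:matroid}). For each set, B\'ezout's theorem bounds the number of maps.

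\subsection{Subexponential bounds}
We do not expect \eqref{eq:exp} to give the true order of growth. We improve it when $U$ has \emph{big logarithmic cotangent bundle}. By this we mean that there are a smooth projective variety $X\subset\PP^N$, a simple normal crossings divisor $D$ and a proper birational morphism $X\setminus D\to U$ such that $\Sym^m\Omega^1_X(\log D)\otimes\OO_X(-1)$ is generically generated by global sections for some $m\geq1$.

This holds for every base of maximal variation whose fibres are curves \cite[Introduction]{VZ}, and for quotients of the ball by torsion-free lattices \cite[\S1.1]{Rap}. No base point is needed in this case.

\begin{alphtheorem}\label{thm:C}
Let $U$ be a variety with big logarithmic cotangent bundle. There is a proper closed subset $\Sigma\subsetneq U$ such that, for every $\varepsilon>0$, there is a constant $A_\varepsilon$ with the following property. Every curve of genus $g$ with $s$ punctures has at most
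\[
A_\varepsilon^{\,g+1}e^{\varepsilon s}
\]
non-constant morphisms to $U$ which do not factor through $\Sigma$.
\end{alphtheorem}

In particular, over a fixed function field, the number of non-isotrivial curves of genus $\gamma\geq2$ with good reduction outside $s$ given places, equipped with a full level $3$ structure and generically outside a fixed proper closed subset of moduli, is $e^{o(s)}$. Corollary~\ref{cor:prod} gives a pointed version for products. Theorem~\ref{thm:C} rests on the following polynomial bound, which holds for every target.

\begin{alphtheorem}\label{thm:D}
Let $X\subset\PP^N$ be a smooth projective variety, let $D$ be a simple normal crossings divisor, and let $a,\varepsilon>0$. There is a constant $B$ such that, for every curve $C$ with $s\geq B(g+1)$, at most $s^B$ morphisms $f\colon C\to X\setminus D$ satisfy
\begin{equation}\label{eq:strong}
\deg f\leq as\qquad\text{and}\qquad \mu_{\min}\bigl(f^*\Omega^1_X(\log D)\bigr)\geq\varepsilon s.
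\end{equation}
\end{alphtheorem}

We prove this by showing that the maps satisfy a system of differential equations with finite-dimensional solution space. The idea that high derivatives make many local conditions cheap comes from the ``hidden derivative'' method of Brakensiek, Chen, Putterman, Zhang and Zheng for Reed--Solomon codes \cite{BCPZZ}; see also \cite{Jer}. The logarithmic gain which drives it is that of the jet differential estimates of Green--Griffiths \cite{GG} and Demailly \cite{Dem}, and we borrow Demailly's probabilistic estimate on a simplex. The use of differential closures in such problems goes back to Buium \cite{Bui}. For a target of dimension greater than one, a single equation does not suffice. Our contribution is an interpolation argument which works on an arbitrary differential subvariety, however singular.

The natural goal would be a bound polynomial in $g+s$ for all curves and all bases of maximal variation. We do not prove this. Nor do we prove a subexponential bound for all curves without a bigness assumption. The constants in Theorems~\ref{thm:C} and~\ref{thm:D} are not effective.

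\begin{con}
Varieties are irreducible, reduced and quasi-projective over $\CC$. A curve is written $C=\bC\setminus S$, with $\bC$ smooth projective of genus $g$ and $\#S=s$. The ordering of $S$ plays no role. We identify a morphism $f\colon C\to\PP^N$ with its extension to $\bC$, and put $\deg f=\deg f^*\OO(1)$. For a vector bundle on $\bC$, we denote by $\mu_{\min}$ the least slope of a non-zero quotient bundle.
\end{con}

\section{Hom scheme of maps}\label{sec:hom}
A \emph{log pair} $(X,D)$ consists of a smooth projective variety $X\subset\PP^N$ of dimension $n$ and a simple normal crossings divisor $D$. When a log pair is given, we write $U=X\setminus D$, $\Omega=\Omega^1_X(\log D)$ and $\mathcal T=\Omega^\vee$. We also fix $b\geq1$ such that $X$ and $D$ are cut out, as schemes, by forms of degree $b$.

For $f\colon C\to U$, the divisor $f^*D$ is supported on $S$ and has degree at most $b\deg f$. The set $\Hom(C,U)$ is locally closed in $\Hom(\bC,X)$; see \cite[\S2]{JLSZ}. We call its isolated points \emph{rigid}.

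\begin{lemma}\label{lem:rigid}
If $\mu_{\min}(f^*\Omega)>0$, then $f$ is rigid.
\end{lemma}
\begin{proof}
Otherwise there is a non-constant holomorphic family $F=(f_\lambda)$ in $\Hom(C,U)$, parametrized by a disc, with $f_0=f$. The divisor $F^*D$ is supported over $S$, so $\partial F/\partial\lambda$ is a non-zero section of $F^*\mathcal T$. Dividing by a power of $\lambda$ and putting $\lambda=0$ gives a non-zero section of $f^*\mathcal T$. This contradicts the assumption.
\end{proof}

\begin{proposition}\label{prop:bezout}
For every log pair $(X,D)$ there is a constant $A_0$ with the following property. For every curve $C$, every $d\geq1$ and every effective divisor $\mathfrak m$ supported on $S$, the set
\[
\{f\in\Hom(C,U)\mid \deg f=d,\ f^*D=\mathfrak m\}
\]
has at most $A_0^{d+g}$ isolated points. The same holds for its subset defined by a condition $f(c)=u$.
\end{proposition}
\begin{proof}
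Let $\mathcal N$ be a Poincar\'e bundle on $\bC\times\Pic^{d+2g}(\bC)$, normalized to be trivial over a point of $\bC$. Its direct image $\mathcal E$ on the Picard variety is locally free of rank $d+g+1$. The dual of $\mathcal E$ is ample, and $c(\mathcal E)=e^{-\Theta}$, where $\Theta$ is the theta class \cite[Chapter~VII]{ACGH}. Let $P$ be the bundle of lines in $\mathcal E^{\oplus(N+1)}$, and put $\xi=c_1(\OO_P(1))$. Then $\xi$ is ample, and
\[
\dim P\leq(2N+3)(d+g),\qquad \xi^{\dim P}=\frac{((N+1)\Theta)^g}{g!}=(N+1)^g .
\]
A point of $P$ is a line bundle together with a tuple of sections $\sigma=[\sigma_0:\dots:\sigma_N]$.

Fix an effective divisor $\mathfrak b$ of degree $2g$. Let $Z\subset P$ be defined by the following conditions:
\begin{itemize}
\item each $\sigma_i$ vanishes on $\mathfrak b$;
\item $F(\sigma)=0$ for the forms $F$ of degree $b$ defining $X$;
\item $G(\sigma)$ vanishes on $b\mathfrak b+\mathfrak m$ for the forms $G$ of degree $b$ defining $D$;
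\item in the pointed case, $\ell(\sigma)$ vanishes on $\mathfrak b+c$ for the linear forms $\ell$ vanishing at $u$.
\end{itemize}
Each condition asks that a form in $\sigma$ of some degree $j\leq b$ vanish on a divisor. We impose it one point at a time, counting multiplicities. Each step then takes, on the reduced locus obtained so far, the zero set of a section of a line bundle numerically equivalent to $j\xi$. Such a step does not increase the sum of $b^{\dim Z'}\deg_\xi Z'$ over the irreducible components $Z'$. Hence $Z$ has at most $b^{\dim P}(N+1)^g$ irreducible components.

Consider the open subset of $Z$ on which the base divisor of $\sigma$ is exactly $\mathfrak b$ and the resulting map does not factor through $D$. It parametrizes the morphisms $f\colon\bC\to X$ of degree $d$ with $f^*D\geq\mathfrak m$, and with $f(c)=u$ in the pointed case. Since $\deg f^*D$ is locally constant, the condition $f^*D=\mathfrak m$ is open there. Thus each isolated point in the statement is a component of $Z$, and we may take $A_0=(N+1)b^{2N+3}$.
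\end{proof}

\section{The degree of a map and the moduli of its source}\label{sec:degree}
We recall the construction of Viehweg--Zuo \cite{VZ}, in the form given in \cite[Proposition~2.7]{PTW} and recalled in \cite{Deng}. Part (2) below is the negativity theorem of \cite{Zuo}.

\begin{theorem}\label{thm:VZ}
Let $U$ be a base of maximal variation. There are a log pair $(X,D)$ with a proper birational morphism $X\setminus D\to U$, a divisor $D'\supset D$, a big line bundle $\mathcal L$, a Higgs bundle $(E=\bigoplus_{j=0}^{\ell}E_j,\theta)$ with logarithmic poles along $D'$, and morphisms
\[
\tau_j\colon\mathcal L\otimes\Sym^j\mathcal T\to E_j\qquad(j\geq0,\ E_j=0\text{ for }j>\ell)
\]
with the following properties.
\begin{enumerate}
\item One has $\tau_0\neq0$, and $\theta_v\,\tau_j(e\otimes v_1\cdots v_j)=\tau_{j+1}(e\otimes vv_1\cdots v_j)$ on $X\setminus D'$.
\item If $f\colon\bC\to X$ does not factor through $D'$, then every subsheaf of $f^*E$ annihilated by the pulled back Higgs field has degree at most $0$.
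\end{enumerate}
\end{theorem}

Here $E$ is the graded bundle of the lower canonical extension of a polarized variation of Hodge structure on $X\setminus D'$.

\begin{definition}
Let $k_0\subset\CC$ be a countable algebraically closed field, and assume $2g-2+s>0$. The \emph{defect} $\kappa(C)$ of $C$ over $k_0$ is the codimension of the smallest closed subvariety of $M_{g,s}$ which is defined over $k_0$ and contains $[C]$.
\end{definition}

Every field of definition of $(\bC,S)$ containing $k_0$ has transcendence degree at least $3g-3+s-\kappa(C)$ over $k_0$. Enlarging $k_0$ can only increase the defect.

\begin{proposition}\label{prop:degree}
Let $U\subset\PP^N$ be a base of maximal variation. There are a proper closed subset $\Sigma\subsetneq U$, a field $k_0$ as above and a constant $a$ such that
\[
\deg f\leq a\,(\kappa(C)+1)
\]
whenever $2g-2+s>0$ and $f\colon C\to U$ does not factor through $\Sigma$.
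\end{proposition}
\begin{proof}
Take $(X,D)$ as in Theorem~\ref{thm:VZ}, and let $k_0$ be a field of definition of this pair. The rational map $X\dashrightarrow\PP^N$ is given by sections of a line bundle $\mathcal M$. Since $\mathcal L$ is big, $\mathcal L^{a_1}\otimes\mathcal M^{-1}$ has a non-zero section for some $a_1\geq1$. Let $\Sigma$ contain the locus over which $X\setminus D\to U$ is not an isomorphism, and the images of $D'\setminus D$ and of the zero loci in $X\setminus D$ of this section and of $\tau_0$. A non-constant $f$ as in the statement lifts to $X\setminus D$ and satisfies $\deg f\leq a_1\deg f^*\mathcal L$. Put $\kappa=\kappa(C)$. It suffices to show that $\deg f^*\mathcal L\leq\ell(\kappa+1)$.

Spread out $f$ to a family of $s$-pointed curves $(\mathcal C,\mathcal S)$ over a smooth $k_0$-variety, with a morphism $F\colon\mathcal C\to X$ such that $F^{-1}(D)\subset\mathcal S$. We recover $f$ at a complex point lying over the generic point of the base. By generic smoothness, the image of the Kodaira--Spencer map at this point has codimension $\kappa$ in $H^1(T_{\bC}(-S))$. The logarithmic differential of $F$ extends $df\colon T_{\bC}(-S)\to f^*\mathcal T$ to $T_{\mathcal C}(-\log\mathcal S)|_{\bC}$. Hence $H^1(df)$ vanishes on that image. By Serre duality,
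\begin{equation}\label{eq:rank}
H^0(\omega_{\bC}\otimes f^*\Omega)\longrightarrow H^0(\omega_{\bC}^{2}(S))\quad\text{has rank at most }\kappa.
\end{equation}

Let $\mathcal E'\subset f^*\Omega$ be the step of the Harder--Narasimhan filtration formed by the slopes greater than $\kappa+1$. We claim that $\mathcal E'\to\omega_{\bC}(S)$ is zero. If not, it is surjective along a reduced divisor $\mathfrak z$ of degree $\kappa+1$. As $\mu_{\min}(\mathcal E'(-\mathfrak z))>0$, we have $H^1(\omega_{\bC}\otimes\mathcal E'(-\mathfrak z))=0$. So $H^0(\omega_{\bC}\otimes\mathcal E')$ surjects onto $\omega^2_{\bC}(S)|_{\mathfrak z}$, contradicting \eqref{eq:rank}.

Thus $df$ factors through the subbundle $\mathcal V=(f^*\Omega/\mathcal E')^\vee$ of $f^*\mathcal T$, and $\mu_{\min}(\mathcal V)\geq-\kappa-1$. Let $j\leq\ell$ be the largest integer such that $f^*\tau_j$ is non-zero on $f^*\mathcal L\otimes\Sym^j\mathcal V$. By Theorem~\ref{thm:VZ}(1), the image of this bundle is annihilated by the pulled back Higgs field. By (2), it has degree at most $0$. Therefore
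\[
0\geq\mu_{\min}(f^*\mathcal L\otimes\Sym^j\mathcal V)\geq\deg f^*\mathcal L-j(\kappa+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Enlarge $k_0$ so that $U$ and $\Sigma$ are defined over it. Over a finite cover of $M_{g,s}$ carrying a universal curve, the maps of degree $d$ form a scheme of finite type. So the curves in the statement form a constructible set defined over $k_0$. Each component of its closure has a $k_0$-generic complex point in the set. The defect of this point is the codimension of the component, and Proposition~\ref{prop:degree} applies.
\end{proof}

\section{The punctures of a pointed map}\label{sec:punctures}
As in \cite{JLSZ}, we say that $U$ is \emph{hyperbolic at $u$} if the Kobayashi pseudometric $d_U$ is a metric on a neighbourhood of $u$. The next lemma is a local form of the winding number argument of Kwack \cite{Kwa}. We write $\Delta^*$ for the punctured unit disc.

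\begin{lemma}\label{lem:kwack}
Let $U$ be a complex manifold which is hyperbolic at $u$. There is a $\delta>0$ such that every holomorphic map $F\colon\Delta^*\to U$ with $F(z_0)=u$ for some $|z_0|<\delta$ extends holomorphically to the unit disc.
\end{lemma}
\begin{proof}
Choose a chart centred at $u$, with unit ball $\mathbb B$, such that $d_U$ is a metric on the compact ball $2\overline{\mathbb B}$. The pseudometric $d_U$ is continuous. Hence there is an $\eta>0$ such that every path of $d_U$-diameter less than $\eta$ which meets $\overline{\mathbb B}$ stays in $2\mathbb B$ and has Euclidean diameter less than $1/4$. Choose $\delta$ so that the circles $|z|=r<\delta$ have Poincar\'e length less than $\eta$ in $\Delta^*$. Then $F$ maps the circle $|z|=|z_0|$ into $\frac14\mathbb B$.

Suppose that $F(\{0<|z|\leq|z_0|\})\not\subset\mathbb B$. Let $r<|z_0|$ be the largest radius such that the image of $|z|=r$ is not contained in $\mathbb B$. This image passes through a point $u'\in\partial\mathbb B$, and $F$ maps the annulus $r\leq|z|\leq|z_0|$ into $\overline{\mathbb B}$. The holomorphic function $\langle F,u'\rangle$ maps the two boundary circles into the discs of radius $1/4$ about $1$ and $0$. By the argument principle, it takes no value outside these discs on the annulus. This contradicts the connectedness of the annulus. So $F$ is bounded in the chart near $0$, and it extends.
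\end{proof}

Suppose that $\bC$ is defined over a countable field $k_1\subset\CC$. We call a subset $S'\subset S$ \emph{cyclic over $k_1$} if every $p\in S'$ is algebraic over the field $k_1(S'\setminus\{p\})$ generated by the coordinates of the other points. The \emph{nullity} of $S$ over $k_1$ is $\#S-\trdeg_{k_1}k_1(S)$. These are the usual notions for the algebraic matroid of $S$.

\begin{lemma}\label{lem:cyclic}
Let $(X,D)$ be a log pair such that $U$ is hyperbolic at $u$, and let $f\colon(C,c)\to(U,u)$ be a morphism. If $X$, $D$, $u$, $\bC$ and $c$ are defined over $k_1$, then $S_f=f^{-1}(D)$ is cyclic over $k_1$.
\end{lemma}
\begin{proof}
Let $p\in S_f$, let $k_2$ be the algebraic closure of $k_1(S_f\setminus\{p\})$ in $\CC$, and suppose that $p\notin\bC(k_2)$. The group $\mathrm{Aut}(\CC/k_2)$ acts transitively on the complement of the countable set $\bC(k_2)$. So there are conjugates $f'$ of $f$ with
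\[
f'(c)=u,\qquad f'^{-1}(D)=(S_f\setminus\{p\})\cup\{p'\},
\]
and with $p'$ arbitrarily close to $c$. Fix a disc about $c$ disjoint from $S_f\setminus\{p\}$. Choose its coordinate so that $p'$ is the origin; then $c$ is close to the origin. Lemma~\ref{lem:kwack} gives $f'(p')\in U$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:matroid}
If $S$ has nullity $\nu$ over $k_1$, then $\sum_{S'}2^{-\#S'}\leq2^\nu$, where $S'$ runs over the cyclic subsets of $S$. In particular, at most $2^{m+\nu}$ cyclic subsets have at most $m$ elements.
\end{lemma}
\begin{proof}
We use induction on $\#S$, for all $k_1$ at once. The case $S=\emptyset$ is clear. Let $p\in S$. If $p$ is transcendental over $k_1(S\setminus\{p\})$, then no cyclic subset contains $p$, and $S\setminus\{p\}$ has nullity $\nu$. So we are done by induction.

Otherwise $S\setminus\{p\}$ has nullity $\nu-1$ over $k_1$, and nullity at most $\nu$ over $k_1(p)$. The cyclic subsets avoiding $p$ contribute at most $2^{\nu-1}$. If $S'$ is cyclic and contains $p$, then $S'\setminus\{p\}$ is cyclic over $k_1(p)$. These subsets contribute at most $\frac12\cdot2^\nu$.
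\end{proof}

\section{Uniform bounds}\label{sec:uniform}
The preceding results combine to give the following criterion.

\begin{proposition}\label{prop:criterion}
Let $(X,D)$ be a log pair defined over $k_0$, and let $a\geq1$. There is a constant $A$ with the following property. Suppose that $U$ is hyperbolic at $u$ and that $2g-2+s>0$. Suppose also that $\Hom((C,c),(U,u))$ is finite, and that its members have degree at most $a(\kappa(C)+1)$. Then it has at most $A^{\kappa(C)+1}$ elements.
\end{proposition}
\begin{proof}
Put $\kappa=\kappa(C)$ and $d_0=\lceil a(\kappa+1)\rceil$. We may assume that there is a non-constant pointed map. Then $\bC$ is a cover of $\PP^1$ of degree at most $d_0$, with at most $2g-2+2d_0$ branch points. It is defined over the algebraic closure of the field which they generate over $k_0$. Hence $3g-3+s-\kappa\leq2g-2+2d_0+s$, that is,
\[
g\leq\kappa+2d_0+1.
\]

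Choose a field of definition $k_1\supset k_0$ for $(\bC,c)$ and $u$, of transcendence degree at most $3g+n$ over $k_0$. As $k_1(S)$ is a field of definition for $(\bC,S)$, the nullity of $S$ over $k_1$ is at most $\kappa+n+3$.

For a pointed map $f$, the divisor $f^*D$ has degree at most $bd_0$. By Lemmas~\ref{lem:cyclic} and~\ref{lem:matroid}, there are at most $2^{bd_0+\kappa+n+3}$ possibilities for its support. Each support carries at most $2^{bd_0}$ effective divisors of degree at most $bd_0$ with exactly that support. All pointed maps are isolated, so Proposition~\ref{prop:bezout} bounds their number by
\[
1+d_0\,2^{2bd_0+\kappa+n+3}A_0^{3d_0+\kappa+1}.
\]
This is at most $A^{\kappa+1}$ for a suitable $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\widetilde U\to U$ be a resolution. If it is an isomorphism near $u$, then pointed maps from a curve to $(U,u)$ lift uniquely to $\widetilde U$. So we may assume that $U=X\setminus D$ for a log pair $(X,D)$.

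By Deng's theorem \cite[Theorem~B]{Deng}, $U$ is hyperbolic at all points outside a proper closed subset. Let $\Sigma$ be the union of this subset with those of Theorem~\ref{thm:JLSZ} and Proposition~\ref{prop:degree}. Enlarge $k_0$ so that $X$, $D$ and $\Sigma$ are defined over it. Proposition~\ref{prop:criterion} gives
\[
\#\Hom((C,c),(U,u))\leq A^{\kappa(C)+1}\qquad(u\notin\Sigma).
\]
Consider the set of curves in $M_{g,s}$ having more than $A^\kappa$ pointed maps for some $c$ and some $u\notin\Sigma$. The degrees of these maps are bounded for fixed $g$ and $s$, so this set is constructible and defined over $k_0$. Its points have defect at least $\kappa$. As in the proof of Theorem~\ref{thm:B}, its closure $Z_\kappa$ has codimension at least $\kappa$.
\end{proof}

\begin{corollary}\label{cor:Y}
Let $U$, $\Sigma$ and $A$ be as in Theorem~\ref{thm:A}. Let $\overline Y$ be a projective variety of degree $e$, and let $Y\subset\overline Y$ be the complement of a hypersurface of degree $\delta$. Then
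\[
\#\Hom((Y,y),(U,u))\leq A^{3e^2+e\delta}\qquad(y\in Y,\ u\in U\setminus\Sigma).
\]
\end{corollary}
\begin{proof}
We may assume that $\dim Y\geq1$. Take finitely many distinct pointed maps, and let $Y'\subsetneq\overline Y$ be the closure of the locus where two of them agree. Choose a finite linear projection $\overline Y\to\PP^{\dim Y}$, and a line through the image of $y$ which is not contained in the image of $Y'$. A component through $y$ of the preimage of this line is a curve of degree at most $e$ mapping onto the line. Its normalization has genus at most $e^2$ and at most $e\delta$ points outside $Y$. The given maps remain distinct on it.

If this punctured curve is hyperbolic, apply \eqref{eq:exp}. If not, all pointed maps from it are constant, because $U$ is hyperbolic at $u$.
\end{proof}

Every pointed variety has a neighbourhood of its base point of this form. So the corollary makes Theorem~\ref{thm:JLSZ} quantitative in all cases.

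\begin{corollary}\label{cor:eff}
Let $U$ be smooth, and let $V\to U$ be a smooth projective family of canonically polarized varieties whose Kodaira--Spencer map is everywhere injective. Then Theorem~\ref{thm:A} holds with $\Sigma=\emptyset$.
\end{corollary}
\begin{proof}
The variety $U$ is Kobayashi hyperbolic \cite[Theorem~C]{Deng}, and all sets of pointed maps to it are finite \cite[\S6.2]{JLSZ}. Every closed subvariety of $U$ is a base of maximal variation. By Noetherian induction, Proposition~\ref{prop:degree} therefore holds with $\Sigma=\emptyset$. The proof of Theorem~\ref{thm:A} now applies to every $u\in U$.
\end{proof}

\section{Differential equations for rigid maps}\label{sec:ode}
In this section we prove Theorem~\ref{thm:D}. Let $x_1,\dots,x_N$ be affine coordinates on $\PP^N$. For a curve $C$, put $K=\CC(\bC)$. Choose a non-constant $t\in K$ of degree at most $g+1$, and let $\partial=d/dt$. With $\rho_p=\max(0,\ord_pdt)$, we have $\sum_p\rho_p\leq4g$, and, for $m\geq0$,
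\begin{equation}\label{eq:ram}
\ord_ph\geq-m\rho_p\quad\Longrightarrow\quad\ord_p\partial h\geq-(m+2)\rho_p.
\end{equation}

\subsection{Solutions of a system of finite dimension}

\begin{proposition}\label{prop:ode}
Given $(X,D)$, $a$, $q\geq N$ and $e$, there is a constant $B$ with the following property. Let $s\geq g+2$, and let $P_1,\dots,P_q\in K[T_1,\dots,T_q]$ have degree at most $e$. Let $\mathcal F$ be a finite set of rigid morphisms $C\to U$ of degree at most $as$. Suppose that, for each $f\in\mathcal F$, the system
\[
\partial w_i=P_i(w_1,\dots,w_q)\qquad(1\leq i\leq q)
\]
has a solution in $K^q$ which begins with $x_1(f),\dots,x_N(f)$. Then $\#\mathcal F\leq s^B$.
\end{proposition}
\begin{proof}
Choose $o\in C$ such that $z=t-t(o)$ is a local parameter, and such that the chosen solutions and the coefficients of the $P_i$ are regular at $o$. Each $v\in\CC^q$ is the initial value of a unique solution in $\CC[[z]]^q$. Its coefficient of $z^j$ is a polynomial in $v$ of degree at most $1+ej$. Let $x_v$ consist of the first $N$ entries of this solution.

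Put $m=\lceil(ab+3)s\rceil$, $\Gamma=H^0(\OO_{\bC}(mS))$ and $J=(b+1)ms+1$. Let $G_1,G_2,\dots$ be finitely many forms of degree $b$ defining $D$. Consider the following conditions, with unknowns in $\Gamma$ and congruences modulo $z^J$:
\begin{enumerate}
\item[(I)] $\beta x_{v,i}\equiv\alpha_i$ for $1\leq i\leq N$;
\item[(II)] $\beta(o)=1$; $F(1,x_v)\equiv0$ for the forms $F$ of degree $b$ defining $X$; and $H(1,x_v)\equiv\sum_ih_{H,i}\,G_i(1,x_v)$ for every monomial $H$ of degree $b$.
\end{enumerate}
For $d\leq as$, let $Z_d$ be the set of $v$ for which (I) and (II) have a common solution, and (I) has a solution space of dimension $ms-d+1-g$.

Let $f\in\mathcal F$ have degree $d$. We claim that the initial value of its solution lies in $Z_d$. For (I) and the condition $\beta(o)=1$, this follows from Riemann--Roch. For the remaining part of (II), note that the $G_i(f)$ generate $\mathcal M=f^*\OO_X(b)(-f^*D)$, and that $H(f)$ is a section of $\mathcal M(mS)$. The kernel of $\bigoplus_i\OO_{\bC}\to\mathcal M$ has $\mu_{\min}\geq-\deg\mathcal M\geq-abs$. So its twist by $mS$ has no first cohomology, and the $h_{H,i}$ exist.

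Conversely, let $v\in Z_d$. A solution defines a morphism $f_v=[\beta:\alpha_1:\dots:\alpha_N]$ with the same jet as $x_v$ modulo $z^J$. Since $J>(b+1)ms$, the congruences become identities when $x_v$ is replaced by $\alpha/\beta$. By (II), $f_v$ maps $C$ to $U$. The solutions of (I) correspond to the sections of a line bundle of degree $ms-\deg f_v$. They form a space of dimension $ms-d+1-g>g$, so this bundle is non-special and $\deg f_v=d$.

Conditions (I) and (II) are linear in $s^{O(1)}$ unknowns, with coefficients of degree $s^{O(1)}$ in $v$. Stratify $Z_d$ by the rank of the combined system. Each stratum is open in the common zero set of some minors, of degree $s^{O(1)}$. By B\'ezout's inequality \cite[Example~12.3.1]{Ful}, the strata of all the $Z_d$ have $s^{O(1)}$ irreducible components in total.

On a stratum, a solution can be chosen locally as a regular function of $v$. Over a smooth curve mapping to the stratum, the $f_v$ all have the same degree, so they form a family of morphisms without indeterminacy. If the family contains a rigid map, it is constant. Any two points of an irreducible component lie on an irreducible curve. Hence each component accounts for at most one member of $\mathcal F$.
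\end{proof}

\subsection{The differential closure of a large set of maps}
Suppose from now on that Theorem~\ref{thm:D} fails for $(X,D)$, $a$ and $\varepsilon$. For each integer $\nu\geq2$ we then have a curve $C_\nu$ with $s_\nu\geq\nu(g_\nu+1)$, and a finite set $\mathcal F_\nu$ of more than $s_\nu^\nu$ maps satisfying \eqref{eq:strong}. These maps are rigid by Lemma~\ref{lem:rigid}. Choose the coordinates so that none of them factors through the hyperplane at infinity.

Fix a non-principal ultrafilter on the indices $\nu$. The words ``almost all'' and all limits in $\nu$ refer to it. Let $\KK$ be the ring of sequences $h_\nu\in K_\nu$ with $\deg h_\nu=O(s_\nu)$, modulo equality for almost all $\nu$. It is a field. It is stable under $\partial$, because $\deg\partial h\leq2\deg h+4g$.

A \emph{family} is a sequence of subsets $\mathcal G_\nu\subset\mathcal F_\nu$. It is \emph{large} if $\log\#\mathcal G_\nu/\log s_\nu\to\infty$. A \emph{member} is a sequence $f=(f_\nu)$ with $f_\nu\in\mathcal G_\nu$ for almost all $\nu$; it defines a point $x(f)\in\KK^N$. The differential polynomials over $\KK$ which vanish on all members form a radical differential ideal.

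Radical differential ideals satisfy the ascending chain condition by the Ritt--Raudenbush theorem \cite[Chapter~VII]{Kap}. So we may fix a large family $\mathcal G$ whose ideal $I$ is maximal among those of large families. If $P\notin I$, then the subfamily on which $P$ vanishes has a strictly bigger ideal, and hence is not large. It follows that $I$ is prime. Let $L$ be the fraction field of $\KK\{x_1,\dots,x_N\}/I$. The images of the $x_i$ define a point $x\in U(L)$.

Given finitely many elements of $L$, written as fractions, we call a member \emph{general} if the denominators and the non-zero numerators do not vanish on it. The general members form a large family. Evaluation at them respects any given finite set of differential identities. Moreover, for each $h\in L$ we have $\deg h(f_\nu)\leq c(h)s_\nu$ for almost all $\nu$, with $c(h)$ independent of $f$. We omit the index $\nu$ when no confusion can arise.

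Put $F_j=\KK(x,\partial x,\dots,\partial^jx)\subset L$.

\begin{lemma}\label{lem:structure}
There are $j_0\geq1$, $r\geq0$ and $\xi_1,\dots,\xi_r\in\{\partial^{j_0}x_1,\dots,\partial^{j_0}x_N\}$ with the following properties, where $L_0=F_{j_0}$. The elements
\[
y_{i,j}=\partial^j\xi_i\qquad(1\leq i\leq r,\ j\geq1)
\]
are algebraically independent over $L_0$. Moreover, $\partial|_{L_0}=\partial_0+\sum_{i=1}^ry_{i,1}\partial_i$ for derivations $\partial_0,\dots,\partial_r$ of $L_0$, and $\partial_1,\dots,\partial_r$ vanish on $F_{j_0-1}$.
\end{lemma}
\begin{proof}
Suppose that the $\partial^jx_\mu$, for $\mu$ in a set $\mathcal I$, form a transcendence basis of $F_j/F_{j-1}$. Differentiating minimal polynomials gives $\partial F_j\subset F_j+\sum_{\mu\in\mathcal I}F_j\,\partial^{j+1}x_\mu$. So $\trdeg(F_j/F_{j-1})$ is non-increasing, and it equals some $r$ for all $j\geq j_0$. Take $\mathcal I$ as above for $j=j_0$. The same $\mathcal I$ then works for all larger $j$. The $\partial_i$ are the coefficients of $\partial|_{L_0}$ with respect to $1,y_{1,1},\dots,y_{r,1}$. The last assertion holds because $\partial F_{j_0-1}\subset L_0$.
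\end{proof}

Any finite subset of $L_0$ lies in a finitely generated $\KK$-subalgebra stable under $\partial_0,\dots,\partial_r$. To obtain one, take a finitely generated subalgebra with fraction field $L_0$ containing the subset, and invert a common denominator of the derivatives of its generators.

If $r=0$, apply this to $x_1,\dots,x_N$. We get a system as in Proposition~\ref{prop:ode}, with $q$ and $e$ independent of $\nu$, which is solved by all general members. This contradicts largeness. \emph{We may therefore assume that $r\geq1$.} We will construct a non-zero element of $L$ whose value at a general member has more zeros than poles.

\subsection{Local coordinates}
For $\phi\in L_0^r$, consider the matrix $G_\phi=(\partial_{i'}\phi_i)_{1\leq i,i'\leq r}$. If its leading principal minors are non-zero, we write
\[
G_\phi=G^-_\phi\Lambda_\phi G^+_\phi,\qquad\Lambda_\phi=\mathrm{diag}(\lambda^\phi_1,\dots,\lambda^\phi_r),
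\]
with $G^-_\phi$ lower and $G^+_\phi$ upper unitriangular. We then define
\[
(y^\phi_{1,j},\dots,y^\phi_{r,j})^{\mathsf T}=\Lambda_\phi^{-1}(G^-_\phi)^{-1}\,\partial^j\phi\qquad(j\geq1).
\]

\begin{lemma}\label{lem:charts}
There is a finite set $\Phi$ of such tuples with the following property. Let $k\geq1$ and let $f$ be a general member. For almost all $\nu$, one can assign a tuple $\phi(p)\in\Phi$ to each $p\in\bC_\nu$ so that
\begin{enumerate}
\item $\ord_p\bigl(\lambda^{\phi(p)}_iy^{\phi(p)}_{i,j}\bigr)(f)\geq-2(k+j_0)\rho_p$ for all $i$ and all $j\leq k$;
\item $-\sum_p\ord_p\det G_{\phi(p)}(f)\geq\varepsilon s/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $X$ by finitely many open sets, each with regular functions $z_1,\dots,z_n$ such that $z_1\cdots z_n$ defines $D$ and the $dz_\mu/z_\mu$ form a basis of $\Omega$. We discard the charts not containing $x$, since a general member does not meet them.

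For $z$ in the local ring of $X$ at $x$, put $v_i(z)=\partial_i(\partial^{j_0}z)$. Since $\partial_i$ kills $F_{j_0-1}$, the Leibniz rule shows that $v_i$ is a derivation. So $v_1,\dots,v_r$ are tangent vectors at $x$, defined over $L_0$. They are linearly independent because $\partial_i\xi_{i'}=\delta_{ii'}$.

By Riemann--Roch there is a $\pi\in\KK$ such that $\pi_\nu$ has a simple zero at every point of $S_\nu$. Put $e_0=\lceil2ab/\varepsilon\rceil$. For each chart, consider the $n$-tuples
\begin{equation}\label{eq:psi}
\psi_\mu=\frac{\partial z_\mu}{z_\mu}-e_\mu\frac{\partial\pi}{\pi}\quad(e_\mu\in\{0,\dots,e_0\}),
\qquad\text{and}\qquad\psi_\mu=\pi\frac{\partial z_\mu}{z_\mu}.
\end{equation}
Let $\Phi$ consist of all tuples $\phi=(\partial^{j_0-1}\psi_{\mu_1},\dots,\partial^{j_0-1}\psi_{\mu_r})$ for which the leading principal minors of $G_\phi$ are non-zero. The matrix $G_\phi$ equals $(v_{i'}(z_{\mu_i})/z_{\mu_i})$ in the first case of \eqref{eq:psi}, and $\pi$ times this matrix in the second.

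Let $p\in\bC$, and choose a chart containing $f(p)$. If $\ord_pf^*D\leq e_0$, use the first tuple in \eqref{eq:psi}, with $e_\mu=\ord_pz_\mu(f)$. Otherwise use the second. In both cases $\psi_\mu(f)\,dt$ is regular at $p$; note that $e_\mu=0$ unless $p\in S$.

Choose $\mu_1,\dots,\mu_r$ so that the order at $p$ of $\det(v_{i'}(z_{\mu_i})/z_{\mu_i})(f)$ is minimal, and call this order $n_p$. Order the rows by Gaussian elimination, taking at each step a pivot of least order at $p$ in its column. This gives $\phi=\phi(p)\in\Phi$ such that $G^-_\phi(f)$, and hence its inverse, is regular at $p$. Now (1) follows from \eqref{eq:ram}.

The vectors $v_i(f)$ define a map $f^*\Omega\to K^r$. Its image is a quotient bundle of rank $r$ whose determinant is $\OO(-\sum_pn_p\,p)$. So $-\sum_pn_p\geq r\varepsilon s$ by \eqref{eq:strong}. The second tuple in \eqref{eq:psi} is used at no more than $abs/e_0\leq\varepsilon s/2$ points, and it raises the order of the determinant by $r$ at each of them. This proves (2).
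\end{proof}

\subsection{An auxiliary polynomial}
Choose a subalgebra $R=\KK[w_1,\dots,w_q]\subset L_0$ stable under $\partial_0,\dots,\partial_r$. We require it to contain the entries of $\phi$, $G^+_\phi$ and $\Lambda_\phi^{-1}(G^-_\phi)^{-1}$ for all $\phi\in\Phi$. Write $R=\KK[T]/\mathfrak p$, where $T=(T_1,\dots,T_q)$. Lift these entries and the derivations $\partial_i$ to $\KK[T]$, and choose representatives for their finitely many coefficients.

Let $\mathfrak d_\nu$ be an effective divisor on $\bC_\nu$ which dominates the poles of these coefficients and the zeros of $dt$, with $2g_\nu+1\leq\deg\mathfrak d_\nu=O(s_\nu)$. For a fixed integer $m_0\geq2$, let $\mathcal P_m\subset K_\nu[T]$ be the complex vector space of polynomials of degree at most $m_0m$ with coefficients in $H^0(\OO(m_0m\,\mathfrak d_\nu))$. We take $m_0$ so large that the lifted entries and the $\partial_iT_\mu$ lie in $\mathcal P_1$. Then
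\[
\mathcal P_m\mathcal P_{m'}\subset\mathcal P_{m+m'},\qquad\partial_i\mathcal P_m\subset\mathcal P_{m+1}.
\]
By Riemann--Roch,
\begin{equation}\label{eq:dim}
c_1m^{q+1}\deg\mathfrak d_\nu\leq\dim\mathcal P_m\leq c_2(m+1)^{q+1}\deg\mathfrak d_\nu ,
\end{equation}
with $c_1,c_2>0$ independent of $m$ and $\nu$.

For a multi-index $l=(l_{i,j})$, put $M_i(l)=\sum_jl_{i,j}$.

\begin{proposition}\label{prop:aux}
For every $\eta>0$ there are an integer $k$, a real number $M>0$ and a non-zero $Q\in L$ with the following property. For every $\phi\in\Phi$, one has a finite expansion
\[
Q=\sum_lc^\phi_l(w)\prod_{i\leq r,\ j\leq k}(y^\phi_{i,j})^{l_{i,j}},
\]
where $c^\phi_l\in\mathcal P_{\lfloor3\eta M\rfloor}$ for almost all $\nu$, and where $|M_i(l)-M|\leq\eta M$ for all $i$ and all $l$ that occur.
\end{proposition}
\begin{proof}
\emph{Step 1: the changes of variables are triangular.} Give $y_{i,j}$ the weight
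\[
\wt(i,j)=(2r+1)j-r-i\geq j,
\]
and put $\wt(l)=\sum l_{i,j}\wt(i,j)$. By induction on $j$, for $h\in R$ the element $\partial^jh$ is an integral combination of terms
\[
(\partial_{i_1}\cdots\partial_{i_m}h)\prod_{i_\alpha\neq0}y_{i_\alpha,j_\alpha},\qquad j_\alpha\geq1,\quad j_1+\dots+j_m=j,\quad j_\alpha=1\text{ if }i_\alpha=0.
\]
The monomial in such a term has weight at most $(2r+1)j-m(r+1)$. For $m\geq2$, this is at most $\wt(i,j)-m$ for every $i$. The terms with $m=1$ are $\sum_{i'\geq1}(\partial_{i'}h)y_{i',j}$ and, if $j=1$, the term $\partial_0h$ of weight $0$.

In $y^\phi_{i,j}$, the terms linear in the $y_{i',j}$ add up to $y_{i,j}+\sum_{i'>i}(G^+_\phi)_{ii'}\,y_{i',j}$. Therefore $y^\phi_{i,j}$ lifts to a polynomial
\begin{equation}\label{eq:tri}
\sigma_\phi(Y_{i,j})\in Y_{i,j}+\sum_{\wt(l)<\wt(i,j)}\mathcal P_{3(\wt(i,j)-\wt(l))}\,Y^l .
\end{equation}
Indeed, a term with $m$ derivatives has its coefficient in $\mathcal P_{m+2}\subset\mathcal P_{3m}$. Only variables $Y_{i',j'}$ with $j'\leq j$ occur. So for each $k$, \eqref{eq:tri} defines a $K_\nu[T]$-algebra automorphism $\sigma_\phi$ of $K_\nu[T][Y_{i,j}:j\leq k]$.

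For an integer $W$, the automorphism $\sigma_\phi$ maps the finite-dimensional complex vector space
\[
\mathcal S=\bigoplus_{\wt(l)\leq W}\mathcal P_{3(W-\wt(l))}\,Y^l
\]
to itself. It is therefore bijective on $\mathcal S$.

\emph{Step 2: almost all monomials have the same shape.} Put
\[
M=\frac{W\log k}{(2r+1)rk}.
\]
Call $l$ \emph{typical} if $W-\wt(l)\leq\eta M$ and $|M_i(l)-M|\leq\eta M$ for all $i$. Let $\mathcal S'\subset\mathcal S$ be the sum of the typical summands.

Put $\zeta_{i,j}=\wt(i,j)l_{i,j}/W$. Fix $k$ and let $W\to\infty$. By \eqref{eq:dim} and Riemann sums, the upper limit of $\dim(\mathcal S/\mathcal S')/\dim\mathcal S$ is at most a constant times the probability of being atypical for the density proportional to $(1-\sum\zeta_{i,j})^{q+1}$ on the simplex. The constant is independent of $k$, and the estimate is uniform in $\nu$.

This density is a Dirichlet distribution. With $k'=rk+q+2$, each $\zeta_{i,j}$ has mean $1/k'$ and variance at most $1/k'^2$. The covariances are negative, and $1-\sum\zeta_{i,j}$ has mean $(q+2)/k'$. Hence $M_i(l)/W=\sum_j\zeta_{i,j}/\wt(i,j)$ has variance at most $2/k'^2$, and mean
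\[
\frac1{k'}\sum_{j\leq k}\frac1{\wt(i,j)}=(1+o(1))\frac MW\qquad(k\to\infty).
\]
Since $k'M/W\to\infty$, the inequalities of Markov and Chebyshev show that the probability of being atypical tends to $0$ as $k\to\infty$. So we may fix $k$, and then $W$, such that
\[
\#\Phi\cdot\dim(\mathcal S/\mathcal S')<\dim\mathcal S\qquad\text{for all }\nu.
\]
Then $\bigcap_{\phi\in\Phi}\sigma_\phi(\mathcal S')\neq0$. Choose a non-zero element of this intersection for each $\nu$. Its coefficients have degree $O(s_\nu)$. We obtain a non-zero $\widetilde Q\in\KK[T][Y]$ with
\[
\widetilde Q=\sum_{l\text{ typical}}\tilde c^{\,\phi}_l\,\sigma_\phi(Y^l),\qquad\tilde c^{\,\phi}_l\in\mathcal P_{\lfloor3\eta M\rfloor},\qquad\text{for all }\phi\in\Phi.
\]

\emph{Step 3: reduction modulo $\mathfrak p$.} Among the iterated partial derivatives in $T_1,\dots,T_q$, choose one, say $\mathcal D$, of least order such that $\mathcal D\tilde c^{\,\phi}_l\notin\mathfrak p$ for some $\phi$ and $l$. It exists because a non-zero polynomial has a derivative in $\KK^\times$. Put $c^\phi_l=\mathcal D\tilde c^{\,\phi}_l$, which still lies in $\mathcal P_{\lfloor3\eta M\rfloor}$. By minimality and the Leibniz rule,
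\[
\mathcal D\widetilde Q\equiv\sum_lc^\phi_l\,\sigma_\phi(Y^l)\pmod{\mathfrak p}\qquad\text{for all }\phi\in\Phi.
\]
Let $Q\in L$ be the image of $\mathcal D\widetilde Q$ under $T\mapsto w$, $Y\mapsto y$. By Lemma~\ref{lem:structure} and \eqref{eq:tri}, the $y^\phi_{i,j}$ are algebraically independent over $L_0$. Hence $Q\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For a general member $f$ and $p\in\bC_\nu$, put
\[
\delta_p=3m_0\Bigl(\ord_p\mathfrak d_\nu+\sum_\mu\max\bigl(0,-\ord_pw_\mu(f)\bigr)\Bigr)+\sum_{\phi\in\Phi}\sum_i\bigl|\ord_p\lambda^\phi_i(f)\bigr|.
\]
There is a constant $c_3>0$, independent of $f$, such that $\sum_p\delta_p\leq c_3s_\nu$ for almost all $\nu$. Apply Proposition~\ref{prop:aux} with $\eta=\varepsilon/(4c_3)$. Then choose a general member $f$ with $Q(f)\neq0$.

At each point $p$, expand $Q$ using the tuple $\phi(p)$ of Lemma~\ref{lem:charts}. We have $\prod_i\lambda^\phi_i=\det G_\phi$ and $|M_i(l)-M|\leq\eta M$. So part (1) of that lemma gives
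\[
\ord_pQ(f)\geq-M\ord_p\det G_{\phi(p)}(f)-\eta M\delta_p-2r(1+\eta)M(k+j_0)\rho_p .
\]
Sum over $p$, use part (2), and divide by $M$. For almost all $\nu$ we obtain
\[
0\geq\frac{\varepsilon s_\nu}2-\frac{\varepsilon s_\nu}4-8r(1+\eta)(k+j_0)\,g_\nu .
\]
This is impossible, since $g_\nu/s_\nu\to0$.
\end{proof}

\section{Applications: subexponential bounds}\label{sec:apps}

\begin{proof}[Proof of Theorem \ref{thm:C}]
As before, we may assume that $U=X\setminus D$, and that $\Sym^m\Omega\otimes\OO_X(-1)$ is generated by global sections over $U\setminus\Sigma$. Let $f\colon C\to U$ be non-constant and not factor through $\Sigma$.

For every quotient bundle $\mathcal Q$ of $f^*\Omega$, the bundle $\Sym^m\mathcal Q\otimes f^*\OO(-1)$ is generically generated. Hence $\mu_{\min}(f^*\Omega)\geq\deg f/m$, and $f$ is rigid by Lemma~\ref{lem:rigid}. Applying this inequality to the image of $f^*\Omega\to\omega_{\bC}(S)$ gives $\deg f\leq m(2g-2+s)$.

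There are $\binom{s+j}{s}$ effective divisors of degree at most $j$ supported on $S$. By Proposition~\ref{prop:bezout}, the number of maps $f$ as above of degree at most $d$ is therefore at most
\begin{equation}\label{eq:low}
(2A_0)^{d+g}\binom{s+bd}{s}.
\end{equation}
Choose $\delta>0$ so small that, for $d=\lfloor\delta s\rfloor$, this is at most $(2A_0)^ge^{\varepsilon s}$ for all $s$. Let $B\geq1$ be the constant of Theorem~\ref{thm:D} for the parameters $3m$ and $\delta/m$.

If $s\geq B(g+1)$, then the maps of degree greater than $\delta s$ satisfy \eqref{eq:strong} with these parameters. So the total number of maps is at most $(2A_0)^ge^{\varepsilon s}+s^B$. If $s<B(g+1)$, then every map has degree at most $m(B+2)(g+1)$, and \eqref{eq:low} bounds their number by a constant to the power $g+1$. In both cases the required bound follows.
\end{proof}

Maps to a product of hyperbolic varieties need not be rigid. With a base point, however, the subexponential bound persists.

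\begin{corollary}\label{cor:prod}
Let $U$ be a variety with dominant morphisms to varieties $U_1,\dots,U_m$, each having big logarithmic cotangent bundle. Suppose that $U\to U_1\times\dots\times U_m$ is generically finite onto its image. Then there is a proper closed subset $\Sigma\subsetneq U$ such that, for every $\varepsilon>0$, there is a constant $A_\varepsilon$ with
\[
\#\Hom((C,c),(U,u))\leq A_\varepsilon^{\,g+1}e^{\varepsilon s}
\]
for all pointed curves $(C,c)$ and all $u\in U\setminus\Sigma$.
\end{corollary}
\begin{proof}
Let $\Sigma$ contain the ramification locus of $U\to U_1\times\dots\times U_m$ and the preimages of the exceptional loci of Theorem~\ref{thm:C}. For $u\notin\Sigma$, a pointed map $(C,c)\to(U,u)$ is determined by its compositions with the morphisms $U\to U_i$. Each composition is either the constant map with the prescribed value, or one of the maps counted in Theorem~\ref{thm:C}. Apply that theorem to each $U_i$ with $\varepsilon/m$ in place of $\varepsilon$.
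\end{proof}

\begin{thebibliography}{BCPZZ26}

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris. \emph{Geometry of algebraic curves, I}. Springer, 1985.

\bibitem[Ara71]{Ara} S.~Ju.~Arakelov. Families of algebraic curves with fixed degeneracies. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 35, 1971.

\bibitem[BCPZZ26]{BCPZZ} J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z.~Zheng. Algorithmic list decoding of Reed--Solomon codes up to capacity. arXiv:2609.08005.

\bibitem[Bui92]{Bui} A.~Buium. Intersections in jet spaces and a conjecture of S.~Lang. \emph{Ann. of Math. (2)}, 136, 1992.

\bibitem[Cap02]{Cap} L.~Caporaso. On certain uniformity properties of curves over function fields. \emph{Compositio Math.}, 130, 2002.

\bibitem[Dem11]{Dem} J.-P.~Demailly. Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture. \emph{Pure Appl. Math. Q.}, 7, 2011.

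\bibitem[Den22]{Deng} Y.~Deng. On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties. \emph{J. Eur. Math. Soc.}, 24(7):2315--2359, 2022.

\bibitem[DLSZ24]{DLSZ} Y.~Deng, S.~Lu, R.~Sun, and K.~Zuo. Picard theorems for moduli spaces of polarized varieties. \emph{Math. Ann.}, 390(1):1125--1154, 2024.

\bibitem[Ful98]{Ful} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[GG80]{GG} M.~Green and P.~Griffiths. Two applications of algebraic geometry to entire holomorphic mappings. In \emph{The Chern Symposium 1979}. Springer, 1980.

\bibitem[Hei04]{Hei} G.~Heier. Uniformly effective Shafarevich conjecture on families of hyperbolic curves over a curve with prescribed degeneracy locus. \emph{J. Math. Pures Appl.}, 83, 2004.

\bibitem[HT11]{HT} G.~Heier and S.~Takayama. On uniformly effective birationality and the Shafarevich conjecture over curves. arXiv:1105.3439.

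\bibitem[JLSZ23]{JLSZ} A.~Javanpeykar, S.~Lu, R.~Sun, and K.~Zuo. Finiteness of pointed maps to moduli spaces of polarized varieties. arXiv:2310.06784.

\bibitem[JSZ20]{JSZ} A.~Javanpeykar, R.~Sun, and K.~Zuo. The Shafarevich conjecture revisited: Finiteness of pointed families of polarized varieties. arXiv:2005.05933.

\bibitem[Jer26]{Jer} F.~G.~Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870.

\bibitem[Kap57]{Kap} I.~Kaplansky. \emph{An introduction to differential algebra}. Hermann, 1957.

\bibitem[KL10]{KL} S.~J.~Kov\'acs and M.~Lieblich. Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture. \emph{Ann. of Math. (2)}, 172, 2010; erratum, 173, 2011.

\bibitem[Kwa69]{Kwa} M.~H.~Kwack. Generalization of the big Picard theorem. \emph{Ann. of Math. (2)}, 90, 1969.

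\bibitem[LL24]{LL} A.~Landesman and D.~Litt. Geometric local systems on very general curves and isomonodromy. \emph{J. Amer. Math. Soc.}, 37, 2024.

\bibitem[Par68]{Par} A.~N.~Parshin. Algebraic curves over function fields, I. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 32, 1968.

\bibitem[PTW19]{PTW} M.~Popa, B.~Taji, and L.~Wu. Brody hyperbolicity of base spaces of certain families of varieties. \emph{Algebra Number Theory}, 13(9):2205--2242, 2019.

\bibitem[Rap26]{Rap} \'E.~Rapion. Intermediate hyperbolicity of varieties supporting a variation of Hodge structure. arXiv:2608.22682.

\bibitem[VZ02]{VZ} E.~Viehweg and K.~Zuo. Base spaces of non-isotrivial families of smooth minimal models. In \emph{Complex geometry (G\"ottingen, 2000)}, pages 279--328. Springer, 2002.

\bibitem[Zuo00]{Zuo} K.~Zuo. On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications. \emph{Asian J. Math.}, 4(1):279--301, 2000.

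\end{thebibliography}

\end{document}
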